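\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\End}{End}

\title{The Exact Range of Convergence of the Gutt Star Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
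\maketitle

\section{Introduction}

\subsection*{Convergent Star Products}

A star product is a formal power series in a parameter which, in physics, has a numerical value. To give it one, we need a space of observables and a topology in which the series converges. For the symmetric algebra over a locally convex space, Waldmann \cite{Wa} introduced a scale of topologies $\Sym_R$, in which tensors of degree $n$ carry the weight $n!^R$. The smaller $R$ is, the larger the completion. He used these topologies for constant Poisson structures. A linear Poisson structure is a Lie algebra $\g$, and it is quantized by the Gutt star product $\star_z$ on $\Sym(\g)$, see \cite{Gu,Dr}.

\subsection*{Earlier Results and the Place of this Work}

In finite dimensions, topologies of this kind on the enveloping algebra go back to Ra\v{s}evski\u{\i} \cite{Ra} and Goodman \cite{Goo}. The work closest to ours is Stapor's thesis \cite{St}, whose core was published with Esposito and Waldmann \cite{ESW}. Its main theorem says that $\star_z$ is continuous on $\Sym_R(\g)$ for $R\ge1$ if $\g$ is an \emph{asymptotic estimate} (AE) algebra. This means that for every continuous seminorm $p$ there is a continuous seminorm $q$ such that $p$ of any iterated bracket of $\xi_1,\dots,\xi_n$ is at most $q(\xi_1)\cdots q(\xi_n)$. The thesis also obtains coarser topologies under nilpotency assumptions, and it asks how far the construction can be generalized.

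Later work has treated cotangent bundles of Lie groups \cite{HRW}, polynomial Poisson structures \cite{BS}, twists \cite{EHW} and the holomorphic meaning of the topologies \cite{He}. As far as we know, the AE condition is still the most general hypothesis under which continuity on $\Sym_R(\g)$ has been proved. We replace it by a necessary and sufficient one. Our estimates use polarization, which Neeb \cite{Ne2} applied in a similar way to analytic functionals on enveloping algebras.

\subsection*{Summary}

Let $\g$ be any locally convex Lie algebra and $z\neq0$. Write $Z_{a,b}$ for the part of bidegree $(a,b)$ of the Baker-Campbell-Hausdorff (BCH) series.

For $R\ge1$, the product $\star_z$ is continuous on $\Sym_R(\g)$ \emph{if and only if} every continuous seminorm $p$ admits a continuous seminorm $q$ with
\begin{equation}
  p\bigl(Z_{a,b}(\xi,\eta)\bigr)\le (a+b)!^{R-1}\,q(\xi)^a q(\eta)^b
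  \qquad\text{for all } a,b,\xi,\eta
  \tag{$\mathrm{BCH}_R$}
\end{equation}
(Theorem~\ref{thm:main}). For $0\le R<1$ it is continuous if and only if $\g$ is abelian (Theorem~\ref{thm:nil}).

The criterion covers all BCH-Lie algebras, and it is strictly weaker than the AE condition already for $R=1$ (Theorem~\ref{thm:notAE}). It also reaches the Virasoro algebra, where the exact range is $R\ge2$ for holomorphic vector fields on $\C^\times$ and $R>2$ for real-analytic vector fields on the circle (Theorem~\ref{thm:vir}).

One would like to replace the BCH series by the simpler necessary condition
\begin{equation}
  p(\ad_\xi^n\eta)\le n!^{R-1}\,q(\xi)^n q(\eta)
  \qquad\text{for all } n,\xi,\eta.
  \tag{$\mathrm{ad}_R$}
\end{equation}
Our second main result is that this is impossible. There is a Fr\'echet-Lie algebra satisfying $(\mathrm{ad}_1)$ for which $\star_z$ is discontinuous for \emph{every} $R$ (Theorem~\ref{thm:counter}). The reason is an algebraic property of the BCH series: its terms cannot all be built by nesting powers of $\ad$ a bounded number of times (Theorem~\ref{thm:depth}).

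Finally, we give necessary and sufficient versions of the two nilpotent theorems of \cite{St}. For Banach-Lie algebras we ask that the exponential series be controlled uniformly on bounded sets. The pointwise version of this last question, posed at the end of \cite[Chap.~6]{St}, is not settled here.

\subsection*{Organization}

Section~2 recalls the formulas we use, and Section~3 proves the algebraic theorem on the BCH series. Section~4 contains the continuity criterion and its examples. Section~5 shows that the criterion cannot be simplified. Section~6 deals with nilpotency and Section~7 with the Hopf structure.

\section{Algebraic Preliminaries}

We first collect three known facts on the BCH series and then recall how the star product is computed from it. Throughout, $\K$ is $\mathbb{R}$ or $\C$.

\subsection{The Baker-Campbell-Hausdorff Series}

Let $T=\K\langle X,Y\rangle$, let $\widehat T$ be its completion by degree, and let $\f\subset T$ be the free Lie algebra on $X$ and $Y$. We write
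\[
  Z=\log(e^Xe^Y)=\sum_w g_w w=\sum_{n\ge1}Z_n=\sum_{a+b\ge1}Z_{a,b},
\]
where $w$ runs through the words in $X$ and $Y$, and $Z_n\in\f$ has degree $n$. By $[w]$ we denote the left-nested bracket of the letters of $w$. The following facts can be found in \cite[Sect.~3.3]{St}.

\begin{proposition}[Facts on the BCH series]\label{prop:facts}\mbox{}
\begin{enumerate}
\item (Thompson \cite{Th}) We have $Z_n=\frac1n\sum_{|w|=n}g_w[w]$ and $\sum_{|w|=n}|g_w|\le2$.
\item We have $Z_{n,1}=\frac{B_n^*}{n!}\ad_X^nY$, where $B_n^*=(-1)^nB_n$ are the Bernoulli numbers. They satisfy $|B_n^*|\le n!$ for all $n$, and $|B_n^*|\ge n!(2\pi)^{-n}$ for even $n$.
\item (Goldberg \cite{Gol}) If $w=X^{s_1}Y^{s_2}X^{s_3}\cdots$ consists of $m$ nonempty blocks, then
\[
  g_w=\int_0^1t^{\lfloor m/2\rfloor}(t-1)^{\lfloor (m-1)/2\rfloor}G_{s_1}(t)\cdots G_{s_m}(t)\,dt,
\]
where $G_1=1$ and $sG_s=\frac{d}{dt}\bigl(t(t-1)G_{s-1}\bigr)$.
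\end{enumerate}
\end{proposition}

Put $\vartheta=t(t-1)\frac{d}{dt}$. Induction gives $s!\,t(t-1)G_s=\vartheta^st$. Hence, for $a_1,\dots,a_m\ge1$,
\begin{equation}\label{eq:goldberg}
  a_1!\cdots a_m!\;g_{X^{a_1}Y\cdots X^{a_m}Y}
  =\int_0^1(\vartheta^{a_1}t)\cdots(\vartheta^{a_m}t)\,\frac{dt}{t-1}.
\end{equation}

\subsection{The Gutt Star Product}

The product $\star_z=\sum_nz^nC_n$ on $\Sym(\g)$ is the pull-back, by symmetrization, of the product in the enveloping algebra of $(\g,z[\cdot,\cdot])$. As formal series,
\begin{equation}\label{eq:exp}
  \exp(\xi)\star_z\exp(\eta)=\exp\bigl(z^{-1}Z(z\xi,z\eta)\bigr),
\end{equation}
see \cite{Dr} and \cite[Chap.~3 and~4]{St}. Comparing coefficients gives
\begin{equation}\label{eq:formula}
  \xi^k\star_z\eta^\ell=k!\,\ell!\sum_{r}\frac{z^{k+\ell-r}}{r!}
  \sum Z_{a_1,b_1}(\xi,\eta)\cdots Z_{a_r,b_r}(\xi,\eta).
\end{equation}
The inner sum runs over all tuples with $a_i+b_i\ge1$, $\sum a_i=k$ and $\sum b_i=\ell$. Such a tuple is determined by the word $X^{a_1}Y^{b_1}\cdots X^{a_r}Y^{b_r}$ together with the places where it is cut. So there are at most $4^{k+\ell}$ tuples for all $r$ together.

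Let $\pi_1$ be the projection of $\Sym(\g)$ onto $\g$. Two special cases of \eqref{eq:formula} are
\begin{align}
  \pi_1(\xi^a\star_z\eta^b)&=a!\,b!\,z^{a+b-1}Z_{a,b}(\xi,\eta),\label{eq:pi1}\\
  \xi^k\star_z\eta&=\sum_{j=0}^k\binom kjB_j^*z^j\,\xi^{k-j}\ad_\xi^j\eta.\label{eq:linear}
\end{align}
The formula for $\eta\star_z\xi^k$ is the same as \eqref{eq:linear}, with $B_j$ in place of $B_j^*$.

\section{The Depth of the Baker-Campbell-Hausdorff Series}

This section is purely algebraic, and we take $\K=\C$. Its result will be needed in Section~5. We measure a Lie polynomial by the number of times powers of $\ad$ have to be nested in order to produce it.

\begin{definition}[Depth]\label{def:depth}
Let $V_0=\spn\{X,Y\}$ and $V_{k+1}=\spn\{\ad_\xi^n\eta\mid\xi,\eta\in V_k,\ n\ge0\}$.
\end{definition}

These spaces increase, and their union is $\f$. All terms $Z_{n,1}$ lie in $V_1$. The whole series behaves differently.

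\begin{theorem}[Unbounded depth]\label{thm:depth}
For every $k$ there is an $n$ with $Z_n\notin V_k$.
\end{theorem}

We will construct an operator which annihilates $V_k$ but not $Z$. The idea is to translate $X$ by a scalar $s$. Powers of a Lie element then produce algebraic functions of $s$, whereas $Z$ produces rational functions of $e^s$. A Wronskian tells the two apart.

\subsection{Operators that Remove Letters}

Every $F\in\widehat T$ can be written uniquely as
\[
  F=F_0+\sum_{a\ge0}\frac{X^a}{a!}\,Y\,d_aF,
  \qquad F_0\in\C[[X]],\quad d_aF\in\widehat T.
\]
This defines an action of the free unital algebra $\D=\C\langle d_0,d_1,\dots\rangle$ on $\widehat T$. Multiplying out gives
\begin{equation}\label{eq:leibniz}
  d_a(FH)=(d_aF)H+\sum_{i=0}^a\binom aiF_0^{(i)}(0)\,d_{a-i}H.
\end{equation}
Let $\partial$ be the derivation of $\widehat T$ with $\partial X=1$ and $\partial Y=0$. Applying it to the decomposition of $F$, we find
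\begin{equation}\label{eq:comm}
  d_a\partial-\partial d_a=d_{a+1},\qquad(\partial F)_0=F_0'.
\end{equation}

Let $\delta$ be the derivation of $\D$ with $\delta d_a=d_{a+1}$, and let $\chi\colon\D\to\C[t]$ be the homomorphism with $\chi(d_a)=\vartheta^at$. Then $\chi\circ\delta=\vartheta\circ\chi$. Let $\D_+$ be the span of the nonempty words in $d_1,d_2,\dots$. For $u\in\D_+$ the polynomial $\chi(u)$ is divisible by $t(t-1)$, and \eqref{eq:goldberg} says that
\begin{equation}\label{eq:detect}
  \text{the constant term of }uZ\text{ is }\int_0^1\chi(u)\,\frac{dt}{t-1}.
\end{equation}

\begin{definition}[Absence]
An element $u\in\D_+$ is \emph{absent} from $F\in\widehat T$ if $uwF=0$ for all $w\in\D$.
\end{definition}

The elements $F$ from which a given $u$ is absent form a subspace.

\begin{lemma}[Products]\label{lem:product}
If $u$ is absent from $F$ and $v$ is absent from $H$, then $vu$ is absent from $FH$.
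\end{lemma}

\begin{proof}
By \eqref{eq:leibniz} and induction, $w(FH)\in(wF)H+\D H$ for all $w\in\D$. Hence $uw(FH)\in\D H$, and $v$ annihilates this space.
\end{proof}

\subsection{A Noncommutative Wronskian}

The main step is to pass from a Lie element to all of its powers. It combines finite-dimensional representations, as used for weighted automata, with an alternating polynomial, as used for polynomial identities.

\begin{proposition}[Powers]\label{prop:powers}
Let $u\in\D_+$ with $\chi(u)\ne0$. Then there is a $v\in\D_+$ with $\chi(v)\neq0$ and the following property: if $u$ is absent from $\xi\in\f$, then $v$ is absent from $\xi^n$ for all $n\ge0$.
\end{proposition}

\begin{proof}
\emph{Step 1: definition of $v$.} Write $u$ as a linear combination of $N_0$ words $d_{a_1}\cdots d_{a_m}$. Let $N$ bound $\sum(a_i+1)$ for all these words, and put $r=N_0N$. Set
\[
  U(s)=\sum_{j\ge0}\frac{s^j}{j!}\,\delta^ju\in\D_+[[s]].
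\]
Let $\Phi_1,\dots,\Phi_M$ be a list of the series $s^iU(s)^j$ with $0\le i\le N(r+1)$ and $1\le j\le r+1$. Define
\begin{equation}\label{eq:wronski}
  v=\sum_{\sigma\in S_M}\operatorname{sgn}(\sigma)\,
  \Phi_{\sigma(1)}(0)\,\Phi_{\sigma(2)}'(0)\cdots\Phi_{\sigma(M)}^{(M-1)}(0)\in\D_+.
\end{equation}

\emph{Step 2: $\chi(v)\neq0$.} The polynomial $f=\chi(u)$ is nonzero and divisible by $t$, so it is not constant. The function $y(s)=1/(1+e^s)$ satisfies $y'=y(y-1)$. Hence $h=f\circ y$ has the derivatives $h^{(j)}=(\vartheta^jf)\circ y$.

For real $s_0$, evaluating $\chi(U(s))$ at $t=y(s_0)$ therefore gives the Taylor series of $h(s_0+s)$. So the value of $\chi(v)$ at $y(s_0)$ is the Wronskian at $s_0$ of the functions $(s-s_0)^ih(s)^j$. By a unitriangular change of basis, it equals the Wronskian at $s_0$ of the functions $s^ih(s)^j$.

These functions are linearly independent. Indeed, suppose that $P(s,h(s))=0$ for a polynomial $P$. Since $h$ is meromorphic with period $2\pi\mathrm{i}$, the polynomial $P(\,\cdot\,,h(s))$ has infinitely many zeros for each $s$ that is not a pole. Since $h$ takes infinitely many values, $P=0$. The Wronskian of linearly independent analytic functions is not identically zero, so $\chi(v)\ne0$.

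\emph{Step 3: a family of representations.} Let $u$ be absent from $\xi\in\f$. Write $\xi=cX+W$ with $W\in\C Y+[\f,\f]$. Then $W_0=0$. Also $\partial W=0$, because $\partial$ maps $\f$ to scalars and therefore kills commutators of Lie elements. The space
\[
  Q=\C1+\D W\subset T
\]
is finite-dimensional and $\D$-invariant, and it is $\partial$-invariant by \eqref{eq:comm}. Every $d_a$ kills $1$ and $X$, so $uQ=0$.

For $\mu\in\C^\times$ put $A_\mu=(\mu-cX)^{-1}$ and $\Gamma_\mu=(\mu-\xi)^{-1}$ in $\widehat T$. Define a homomorphism $\rho_\mu\colon\D\to\End(Q)$ by
\begin{equation}\label{eq:rho}
  \rho_\mu(d_a)F=d_a(F+F_0A_\mu W)
  =d_aF+\sum_{i=0}^a\binom ai(F_0A_\mu)^{(i)}(0)\,d_{a-i}W.
\end{equation}
From $\Gamma_\mu=A_\mu+A_\mu W\Gamma_\mu$ we get
\[
  F\Gamma_\mu=F_0A_\mu+(F-F_0+F_0A_\mu W)\Gamma_\mu.
\]
Every word of the factor in parentheses contains $Y$. So \eqref{eq:leibniz} gives $d_a(F\Gamma_\mu)=(\rho_\mu(d_a)F)\Gamma_\mu$, and hence
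\begin{equation}\label{eq:intertwine}
  w(F\Gamma_\mu)=(\rho_\mu(w)F)\,\Gamma_\mu\qquad\text{for } w\in\D,\ F\in Q.
\end{equation}

By \eqref{eq:rho}, the operator $\rho_\mu(d_a)$ is a polynomial of degree at most $a+1$ in $1/\mu$. It differs from $d_a|_Q$ by an operator of rank at most $a+1$. We telescope each word of $u$ and use $u|_Q=0$. This shows that $\rho_\mu(u)$ is a polynomial of degree at most $N$ in $1/\mu$, and that it has rank at most $r$. Both bounds are independent of $\xi$.

\emph{Step 4: translation.} We have $\partial A_\mu=-c\frac{d}{d\mu}A_\mu$ and $\partial W=0$. Applying \eqref{eq:comm} to $F+F_0A_\mu W$ gives
\[
  \rho_\mu(\delta w)=\rho_\mu(w)\partial-\partial\rho_\mu(w)-c\,\frac{d}{d\mu}\rho_\mu(w)
\]
for $w=d_a$. Both sides obey the Leibniz rule in $w$, so the identity holds for all $w\in\D$. The commutator with $\partial$ commutes with $\frac d{d\mu}$. Iterating, we obtain
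\begin{equation}\label{eq:translate}
  \rho_\mu(U(s))=e^{-s\partial}\,\rho_{\mu-cs}(u)\,e^{s\partial}
  \qquad\text{in }\End(Q)[[s]].
\end{equation}

\emph{Step 5: $\rho_\mu(v)=0$.} Fix $\mu$. By Step 3, $P(s)=(\mu-cs)^N\rho_{\mu-cs}(u)$ is a polynomial in $s$ of degree at most $N$, and its values have rank at most $r$. The Cayley-Hamilton theorem on the image of $P(s)$ yields
\[
  \sum_{i=0}^r(-1)^ie_i(s)P(s)^{r+1-i}=0,
\]
where $e_i=\operatorname{tr}\Lambda^iP$ has degree at most $iN$ and $e_0=1$. With \eqref{eq:translate} this becomes
\[
  \sum_{i=0}^r(-1)^ie_i(s)(\mu-cs)^{N(r+1-i)}\,\rho_\mu(U(s))^{r+1-i}=0.
\]
The scalar coefficients are polynomials of degree at most $N(r+1)$, and the one for $i=0$ is not zero. So $\rho_\mu(\Phi_1),\dots,\rho_\mu(\Phi_M)$ are linearly dependent over $\C$. By \eqref{eq:wronski}, $\rho_\mu(v)$ is an alternating multilinear function of these series. Hence it vanishes.

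\emph{Step 6: conclusion.} Taking $F=1$ in \eqref{eq:intertwine}, we get
\[
  0=vw\Gamma_\mu=\sum_{n\ge0}\mu^{-n-1}vw\,\xi^n
\]
for all $w\in\D$ and $\mu\neq0$. The coefficient of each word in this series is a polynomial in $1/\mu$. Therefore $vw\,\xi^n=0$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
We construct $u_k\in\D_+$ with $\chi(u_k)\neq0$ which is absent from all elements of $V_k$. We can take $u_0=d_1$.

Given $u_k$, let $v$ be as in Proposition~\ref{prop:powers}. For $\xi,\eta\in V_k$, the element $\ad_\xi^n\eta$ is a linear combination of products $\xi^i\eta\,\xi^j$, and $v$ is absent from each of the three factors. By Lemma~\ref{lem:product} we can take $u_{k+1}=v^3$.

Let $\bar u_k$ be $u_k$ with conjugated coefficients. Then $\bar u_ku_k$ annihilates $V_k$. By \eqref{eq:detect}, the constant term of $\bar u_ku_kZ$ is
\[
  \int_0^1|\chi(u_k)(t)|^2\,\frac{dt}{t-1}<0.
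\]
So some $Z_n$ does not lie in $V_k$.
\end{proof}

\section{A Continuity Criterion for the Gutt Star Product}

We now turn to analysis. We reduce all estimates to powers of single vectors, prove the criterion, and apply it to examples. From here on, $\g$ is a Hausdorff locally convex Lie algebra with jointly continuous bracket, and $p,q$ denote continuous seminorms on it.

\subsection{The Topology and Polarization}

Let $p^n$ be the $n$-th projective tensor power of $p$, restricted to $\Sym^n(\g)$. We have $p^n(\xi^n)=p(\xi)^n$ and $p^{n+m}(xy)\le p^n(x)p^m(y)$. The topology of $\Sym_R(\g)$ is given by all seminorms $p_R=\sum_nn!^Rp^n$.

\begin{lemma}[Polarization]\label{lem:pol}
Let $\Psi\colon\Sym^k(\g)\times\Sym^\ell(\g)\to[0,\infty)$ be a seminorm in each argument. Suppose that $\Psi(\xi^k,\eta^\ell)\le M$ whenever $q(\xi),q(\eta)\le1$. Then $\Psi(x,y)\le e^{k+\ell}M\,q^k(x)q^\ell(y)$ for all $x,y$.
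\end{lemma}

\begin{proof}
Let $k\ge1$ and $q^k(x)<1$. By the definition of $q^k$, the tensor $x$ is an absolutely convex combination of products $\xi_1\cdots\xi_k$ with all $q(\xi_i)\le1$. Moreover,
\[
  \xi_1\cdots\xi_k=\frac{k^k}{k!}\,\frac1{2^k}\sum_{\epsilon_i=\pm1}\epsilon_1\cdots\epsilon_k
  \Bigl(\frac{\epsilon_1\xi_1+\dots+\epsilon_k\xi_k}{k}\Bigr)^k
\]
and $k^k/k!\le e^k$. The same applies to $y$, and the claim follows by homogeneity.
\end{proof}

For powers of vectors we have a direct estimate. Let $P=\sum_r\lambda_rp^r$ with $\lambda_r\ge0$, and suppose that $p(Z_{a,b}(\xi,\eta))\le\mu_{a,b}$. Then \eqref{eq:formula} gives
\begin{equation}\label{eq:basic}
  \sum_n|z|^nP\bigl(C_n(\xi^k,\eta^\ell)\bigr)
  \le k!\,\ell!\sum_r\frac{\lambda_r}{r!}\,|z|^{k+\ell-r}\sum\mu_{a_1,b_1}\cdots\mu_{a_r,b_r}.
\end{equation}

\subsection{Continuity of the Product}

We say that $\g$ satisfies $(\mathrm{BCH}_R)$ or $(\mathrm{ad}_R)$ if every $p$ admits a $q$ for which the corresponding inequality of the introduction holds. Factors that grow exponentially in the number of letters can always be absorbed into $q$.

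\begin{theorem}[Continuity criterion]\label{thm:main}
Let $\g$ be a locally convex Lie algebra and $R\ge1$. The following are equivalent.
\begin{enumerate}
\item $\star_z$ is continuous on $\Sym_R(\g)$ for some $z\neq0$.
\item $\star_z$ is continuous on $\Sym_R(\g)$ for all $z\in\K$.
\item $\g$ satisfies $(\mathrm{BCH}_R)$.
\end{enumerate}
If $p$ and $q$ are as in $(\mathrm{BCH}_R)$ and $c=2^{R+1}e\max(1,|z|)$, then
\begin{equation}\label{eq:main}
  \sum_{n=0}^\infty|z|^np_R\bigl(C_n(x,y)\bigr)\le(cq)_R(x)\,(cq)_R(y)
  \qquad\text{for all }x,y\in\Sym(\g).
\end{equation}
\end{theorem}

\begin{proof}
Assume (i). Given $p$, there are $q$ and $A>0$ with $p_R(x\star_zy)\le A\,q_R(x)q_R(y)$. By \eqref{eq:pi1},
\[
  |z|^{a+b-1}p\bigl(Z_{a,b}(\xi,\eta)\bigr)\le A\,(a!\,b!)^{R-1}q(\xi)^aq(\eta)^b.
\]
Since $a!\,b!\le(a+b)!$, a multiple of $q$ gives (iii).

Assume (iii), and let $q(\xi),q(\eta)\le1$ and $m=k+\ell$. If $n_1,\dots,n_r\ge1$ have sum $m$, then
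\[
  r!\,n_1!\cdots n_r!\le m!.
\]
Indeed, $m!/\prod n_i!$ counts the ordered partitions of $\{1,\dots,m\}$ into blocks of sizes $n_1,\dots,n_r$. There are at least $r!$ of them, because $1,\dots,r$ can be placed into distinct blocks in $r!$ ways.

We use \eqref{eq:basic} with $\lambda_r=r!^R$ and $\mu_{a,b}=(a+b)!^{R-1}$. There are at most $4^m$ terms, and $m!\le2^mk!\,\ell!$. So
\[
  \sum_n|z|^np_R\bigl(C_n(\xi^k,\eta^\ell)\bigr)
  \le k!\,\ell!\,m!^{R-1}\bigl(4\max(1,|z|)\bigr)^m
  \le(k!\,\ell!)^R(c/e)^m.
\]
Lemma~\ref{lem:pol} gives \eqref{eq:main} for homogeneous $x$ and $y$. Summing over the homogeneous components gives it in general. This proves (ii), which implies (i).
\end{proof}

The condition $(\mathrm{ad}_R)$ describes the case in which one factor has bounded degree.

\begin{proposition}[One linear factor]\label{prop:linear}
Let $R\ge1$ and $z\ne0$. The map $\star_z\colon\Sym_R(\g)\times\g\to\Sym_R(\g)$ is continuous if and only if $\g$ satisfies $(\mathrm{ad}_R)$. In this case $\star_z$ is separately continuous on $\Sym_R(\g)$.
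\end{proposition}

\begin{proof}
If the map is continuous, then \eqref{eq:pi1} gives
\[
  |B_n^*|\,|z|^np(\ad_\xi^n\eta)\le A\,n!^Rq(\xi)^nq(\eta)
\]
for suitable $A$ and $q$. By Proposition~\ref{prop:facts}(ii) this yields $(\mathrm{ad}_R)$ for even $n$. For odd $n$, replace $\eta$ by $[\xi,\eta]$ and use the continuity of the bracket.

Conversely, let $q\geq p$ be as in $(\mathrm{ad}_R)$, and let $q(\xi),q(\eta)\le1$. By \eqref{eq:linear},
\[
  p_R(\xi^k\star_z\eta)\le\sum_j\binom kj|z|^j\bigl(j!\,(k-j+1)!\bigr)^R
  \le\bigl(2^R(1+|z|)\bigr)^kk!^R.
\]
Lemma~\ref{lem:pol} gives continuity. The same works for $\eta\star_z\xi^k$. Since $\g$ generates the associative algebra $(\Sym(\g),\star_z)$, separate continuity follows.
\end{proof}

In particular, $(\mathrm{BCH}_R)$ implies $(\mathrm{ad}_R)$.

\subsection{Examples}

\begin{corollary}[Sufficient conditions]\label{cor:suff}\mbox{}
\begin{enumerate}
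\item Suppose that every $p$ admits a $q$ with $p([w](\xi,\eta))\le|w|!^{R-1}$ for all words $w$ and all $\xi,\eta$ with $q(\xi),q(\eta)\le1$. Then $\g$ satisfies $(\mathrm{BCH}_R)$.
\item Every BCH-Lie algebra satisfies $(\mathrm{BCH}_1)$.
\end{enumerate}
\end{corollary}

Here $\g$ is a \emph{BCH-Lie algebra} if $\sum_nZ_n(\xi,\eta)$ converges near $(0,0)$ and defines an analytic map there. As in \cite{Ne1,Ne2}, a real analytic map is one that extends holomorphically to the complexification. Every Mackey complete continuous inverse algebra is an example \cite{Gl}.

\begin{proof}
The first part follows from Proposition~\ref{prop:facts}(i). For the second, let $H$ be the holomorphic extension of the sum, and extend $p$ to the complexification. By continuity there is a $q$ such that $H$ is defined and $p(H(\xi,\eta))\le1$ for $q(\xi),q(\eta)\le2$. The Cauchy estimates for $(s,t)\mapsto H(s\xi,t\eta)$ give $p(Z_{a,b}(\xi,\eta))\le1$ for $q(\xi),q(\eta)\le1$.
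\end{proof}

\begin{remark}[AE algebras]
Part (i) with $R=1$ contains the main theorem of \cite{St,ESW}. It is asked in \cite[Sect.~5.2]{St} whether there are AE algebras that are not locally m-convex. A standard hull argument shows that there are none. If $q$ is an asymptotic estimate for $p$, take the absolutely convex hull of all iterated products of elements with $q\le1$. This set is closed under products, so its gauge $\tilde p$ is submultiplicative, and $p\le\tilde p\le q$.
\end{remark}

The values $R>1$ bring in Lie algebras of vector fields. Consider the Virasoro algebra over $\C$, with central element $E$ and
\[
  [L_m,L_n]=(n-m)L_{m+n}+\tfrac{1}{12}(m^3-m)\,\delta_{m+n,0}E.
\]
For a concave nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ put
\[
  p_\omega\Bigl(\sum_mc_mL_m+cE\Bigr)=\sum_m|c_m|\,e^{\omega(|m|)}+|c|.
\]
We complete with respect to the following families of seminorms.
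\begin{itemize}
\item $\mathrm{Vir}_s$, $s\ge1$: all $\omega(x)=\kappa x^{1/s}$ with $\kappa>0$. For $s=1$ this corresponds to the holomorphic vector fields on $\C^\times$, and for $s>1$ to Gevrey vector fields of Beurling type on the circle.
\item $\mathrm{Vir}_{\mathrm{an}}$: all $\omega$ with $\omega(x)=o(x)$. This corresponds to the real-analytic vector fields on the circle with their inductive limit topology.
\item $\mathrm{Vir}_\infty$: all $\omega(x)=\kappa\log(1+x)$ with $\kappa>0$. This corresponds to the smooth vector fields.
\end{itemize}
The bracket is continuous in each case, since the structure constants grow polynomially.

\begin{theorem}[Virasoro algebras]\label{thm:vir}
Let $z\ne0$ and $R\ge1$. The product $\star_z$ is continuous on $\Sym_R(\mathrm{Vir}_s)$ if and only if $R\ge s+1$, and on $\Sym_R(\mathrm{Vir}_{\mathrm{an}})$ if and only if $R>2$. It is never continuous on $\Sym_R(\mathrm{Vir}_\infty)$.
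\end{theorem}

\begin{proof}
For sufficiency we use a classical estimate for brackets of analytic vector fields, compare \cite[Sect.~3]{LM}. Let $n\ge2$ and $M=|m_1|+\dots+|m_n|$. In the left-nested bracket of $L_{m_1},\dots,L_{m_n}$, each bracket contributes a factor of modulus at most $M$. Only the last one can leave a central term, with a factor at most $M^3$. So $p_\omega$ of this bracket is at most $2M^{n+1}e^{\omega(M)}$.

For $\sigma\ge1$ we have
\[
  M^{n+1}\le(n+1)!^\sigma e^{\sigma M^{1/\sigma}}\le2^{n\sigma}n!^\sigma e^{\sigma M^{1/\sigma}}.
\]
The function $\omega'(x)=\omega(x)+\sigma x^{1/\sigma}$ is subadditive. With $q=2^{\sigma+1}p_{\omega'}$, multilinearity gives
\[
  p_\omega\bigl([\dots[\xi_1,\xi_2],\dots,\xi_n]\bigr)\le n!^\sigma q(\xi_1)\cdots q(\xi_n).
\]
The seminorm $q$ is continuous on $\mathrm{Vir}_s$ if $\sigma\ge s$, and on $\mathrm{Vir}_{\mathrm{an}}$ if $\sigma>1$. Now apply Corollary~\ref{cor:suff}(i) and Theorem~\ref{thm:main} with $R=\sigma+1$.

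For necessity, continuity implies $(\mathrm{ad}_R)$. This condition becomes weaker as $R$ grows, so it suffices to treat $\sigma=R-1>0$. Since $\ad_{L_0}^nL_m=m^nL_m$, there are $A\ge1$ and an $\omega$ in the family with
\[
  m^n\le n!^\sigma A^{n+1}e^{\omega(m)}\qquad\text{for all }m\ge1,\ n\ge0.
\]
Choosing $n=\lfloor(m/(eA))^{1/\sigma}\rfloor$ gives $e^n\le Ae^{\omega(m)}$. So $\omega(m)$ grows at least like a positive multiple of $m^{1/\sigma}$. This forces $\sigma\ge s$ for $\mathrm{Vir}_s$ and $\sigma>1$ for $\mathrm{Vir}_{\mathrm{an}}$, and it is impossible for $\mathrm{Vir}_\infty$.
\end{proof}

\section{Optimality of the Criterion}

The condition $(\mathrm{BCH}_R)$ lies between two simpler ones: the estimate for all words in Corollary~\ref{cor:suff}(i), and $(\mathrm{ad}_R)$. In this section we show that it is equivalent to neither. One construction gives both examples.

\subsection{Completions of the Free Lie Algebra}

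Let $\K=\C$, and let $\mathcal A$ be the Banach algebra obtained by completing $T$ in the norm $\|\sum c_ww\|=\sum|c_w|$.

Let $\mathcal F$ be a set of bihomogeneous Lie polynomials with real coefficients and $\|F\|\le2^{\deg F}$ for all $F\in\mathcal F$. We assume that $\mathcal F$ contains $Y$ and a nonzero multiple of $[X,Y]$. Put
\[
  W_{-1}=0,\qquad W_0=\spn\{X,Y\},\qquad
  W_{k+1}=\spn\{F(\xi,\eta)\mid F\in\mathcal F,\ \xi,\eta\in W_k\}\quad(k\ge0).
\]
These spaces increase to $\f$. They are graded, because they are invariant under the automorphisms $X\mapsto tX$, $Y\mapsto tY$.

\begin{lemma}[Construction]\label{lem:construct}
For $k\ge0$, let $\zeta_k\in\f\setminus W_k$ and $M_k>0$ be given. Then there is a Fr\'echet-Lie algebra $\g$ with $\f\subset\g\subset\mathcal A$, defined by norms $\|\cdot\|\le p_0\le p_1\le\cdots$, with the following properties.
\begin{enumerate}
\item $p_0(\zeta_k)\ge M_k$ for all $k$.
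\item If $F\in\mathcal F$ has degree $n$ and $\|\xi\|,\|\eta\|\le\varrho$, then
\begin{equation}\label{eq:tame}
  p_j\bigl(F(\xi,\eta)\bigr)\le4n(4\varrho)^{n-1}\bigl(p_{j+1}(\xi)+p_{j+1}(\eta)\bigr).
\end{equation}
\item If $F\in\mathcal F$ has bidegree $(a,b)$, then $p_j(F(\xi,\eta))\le q(\xi)^aq(\eta)^b$ with $q=8p_{j+1}$.
\item $\g$ is the complexification of a real Fr\'echet-Lie algebra containing $X$ and $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta_k(\xi)$ be the distance in $\mathcal A$ from $\xi$ to $W_k$. Since $W_k$ is graded with finite-dimensional components, its closure meets $T$ in $W_k$. So $\beta_k(\zeta_k)>0$. Choose $1\le K_{-1}\le K_0\le\cdots$ with $K_k\beta_k(\zeta_k)\ge M_k$ for $k\geq0$, and define
\[
  p_j=\sum_{k\ge-1}K_{j+k}\,\beta_k,\qquad
  \g=\{\xi\in\mathcal A\mid p_j(\xi)<\infty\text{ for all }j\ge0\}.
\]
On elements of $\f$ these sums are finite, so $\f\subset\g$, and (i) holds. A Cauchy sequence in $\g$ converges in $\mathcal A$. Each $p_j$ is lower semicontinuous on $\mathcal A$, so the sequence also converges in $\g$. Thus $\g$ is a Fr\'echet space.

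To compute $\beta_k(\xi)$, it suffices to use $\xi'\in W_k$ with $\|\xi-\xi'\|\le\|\xi\|$. These satisfy $\|\xi'\|\le2\varrho$. For such $\xi'$ and $\eta'$ we have $F(\xi',\eta')\in W_{k+1}$, and telescoping each word of $F$ gives
\[
  \|F(\xi,\eta)-F(\xi',\eta')\|\le2^nn(2\varrho)^{n-1}\bigl(\|\xi-\xi'\|+\|\eta-\eta'\|\bigr).
\]
Therefore
\[
  \beta_{k+1}\bigl(F(\xi,\eta)\bigr)\le2n(4\varrho)^{n-1}\bigl(\beta_k(\xi)+\beta_k(\eta)\bigr)
  \qquad\text{for } k\ge-1.
\]
Taking $\xi'=\eta'=0$ shows that the right-hand side for $k=-1$ also bounds $\beta_{-1}(F(\xi,\eta))$. Summing with the weights gives \eqref{eq:tame}.

If $p_{j+1}(\xi),p_{j+1}(\eta)\le1$, we can take $\varrho=1$ and get the bound $2n4^n\le8^n$. Homogeneity gives (iii). In particular, $\g$ is closed under the bracket and the bracket is continuous.

Conjugation of coefficients preserves all $W_k$, hence all $p_j$. Its fixed points form the real Lie algebra in (iv).
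\end{proof}

\subsection{Two Counterexamples}

\begin{theorem}[Powers of $\ad$ are not enough]\label{thm:counter}
Over $\mathbb R$ and over $\C$ there is a Fr\'echet-Lie algebra $\g$ with the following properties.
\begin{enumerate}
\item $\g$ satisfies $(\mathrm{ad}_1)$. Moreover, $\sum_n\ad_\xi^n\eta$ converges and is analytic on $U\times\g$ for an open zero neighbourhood $U$.
\item For all $R\ge1$ and $z\neq0$, the product $\star_z$ on $\Sym_R(\g)$ is separately continuous but not continuous.
\item There are $X,Y\in\g$ such that $\sum_nZ_n(tX,tY)$ diverges for every $t\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\mathcal F=\{\ad_X^nY\mid n\ge0\}$. Then $W_k$ is the space $V_k$ of Definition~\ref{def:depth}. By Theorem~\ref{thm:depth} we can choose $\zeta_k=Z_{n_k}\notin V_k$. Here $n_k\to\infty$, because each $Z_n$ lies in some $V_k$. Apply Lemma~\ref{lem:construct} with $M_k=n_k!^{\,k}$.

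Part (iii) of the lemma is $(\mathrm{ad}_1)$. Let $U=\{\xi\in\g\mid\|\xi\|<\frac14\}$. By \eqref{eq:tame}, the series $\sum_n\ad_\xi^n\eta$ converges locally uniformly on $U\times U$ in every $p_j$. By linearity in $\eta$ it does so on $U\times\g$. Its sum is therefore holomorphic, which proves (i).

The bound $p_0(Z_{n_k}(X,Y))\ge n_k!^{\,k}$ proves (iii). It also excludes $(\mathrm{BCH}_R)$, which would give $p_0(Z_n(X,Y))\le A^nn!^{R-1}$ for some $A$. So (ii) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:linear}. The real form has the same properties.
\end{proof}

\begin{remark}[Robart's criterion]
Neeb's survey \cite[Sect.~IV.1]{Ne1} attributes to Robart \cite{Ro} the statement that a sequentially complete Lie algebra is a BCH-Lie algebra as soon as $\sum_n\ad_\xi^n\eta$ converges and is analytic on some $U\times\g$. Theorem~\ref{thm:counter} is a counterexample to the statement in this form. We know it only at second hand, and none of our proofs depends on it. Gl\"ockner and Neeb \cite{GN} have pointed to gaps in the arguments of \cite{Ro} on regularity.
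\end{remark}

\begin{theorem}[Asymptotic estimates are not necessary]\label{thm:notAE}
Over $\mathbb R$ and over $\C$ there is a Fr\'echet-Lie algebra $\g$ such that $\star_z$ is continuous on $\Sym_R(\g)$ for all $R\ge1$ and all $z$, but the hypothesis of Corollary~\ref{cor:suff}(i) fails for every $R$. In particular, $\g$ is not an AE algebra.
\end{theorem}

\begin{proof}
Take $\mathcal F=\{Z_{a,b}\}$, which is allowed by Proposition~\ref{prop:facts}(i). We show $W_k\neq\f$ by a growth argument of the kind used by Smith \cite{Sm}.

Call a graded space \emph{small} if its Hilbert series converges for all $0<t<1$. If $W\subset\f$ is small, with components of dimension $h_n$, then so is $\Sym(W)$. Indeed, its Hilbert series is $\prod_n(1-t^n)^{-h_n}$, and $-\log(1-t^n)\le t^n/(1-t)$.

By polarization, $W_{k+1}$ is the image of $\Sym(W_k)\otimes\Sym(W_k)$ under the degree-preserving linear map $\xi^a\otimes\eta^b\mapsto Z_{a,b}(\xi,\eta)$. So every $W_k$ is small. But $\f$ is not small, since $\Sym(\f)\cong T$ has the Hilbert series $1/(1-2t)$.

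The brackets $[w]$ span $\f$. So we can choose $\zeta_k=[w_k]\notin W_k$, and again $|w_k|\to\infty$. Apply Lemma~\ref{lem:construct} with $M_k=|w_k|!^{\,k}$. Part (iii) of the lemma is $(\mathrm{BCH}_1)$, which gives continuity. Part (i) rules out any bound $p_0([w](X,Y))\le A^{|w|}|w|!^{R-1}$.
\end{proof}

This example is a Lie analogue of \.Zelazko's algebra \cite{Zk}, which has an entire calculus without being locally m-convex.

\section{Nilpotent Lie Algebras}

It remains to treat topologies coarser than that of $\Sym_1(\g)$. We begin with $R<1$ and with the projective limit $\Sym_{1^-}(\g)$, whose topology is given by all $p_R$ with $0\le R<1$. Then we consider Banach-Lie algebras.

\subsection{The Projective Limit}

For nilpotent $\g$, an estimate of the following kind was proved in \cite[Sect.~6.1]{St}. We show that its exponent is sharp and that the estimate has a converse.

\begin{proposition}[The exact exponent]\label{prop:exponent}
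Let $0\le R\le R'<1$, $z\ne0$ and $N=\lfloor(1-R)/(1-R')\rfloor$. For a continuous seminorm $p$, the following are equivalent.
\begin{enumerate}
\item There are $q$ and $A$ with $p_R(x\star_zy)\le A\,q_{R'}(x)q_{R'}(y)$ for all $x,y\in\Sym(\g)$.
\item $p(Z_n(\xi,\eta))=0$ for all $n>N$ and all $\xi,\eta\in\g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (ii). Since $\ker p$ is a subspace, scaling $\xi$ shows that $p(Z_{a,b}(\xi,\eta))=0$ for $a+b>N$. Choose $q$ such that the finitely many remaining terms satisfy $p(Z_{a,b}(\xi,\eta))\le1$ for $q(\xi),q(\eta)\le1$.

Let $m=k+\ell$. Only indices $r$ with $r\le m\le Nr$ contribute to \eqref{eq:basic}. For these, $m!\le(Nr)!\le N^{Nm}r!^N$, and hence
\[
  r!^{R-1}\le N^mm!^{-(1-R)/N}\le N^m(k!\,\ell!)^{R'-1}.
\]
Thus $p_R(\xi^k\star_z\eta^\ell)\le(4N\max(1,|z|))^m(k!\,\ell!)^{R'}$, and Lemma~\ref{lem:pol} gives (i).

Assume (i). By scaling, we may suppose that $q(\xi),q(\eta)\le1$. Let $\varphi$ be a linear functional with $|\varphi|\le p$, and put
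\[
  F(t)=\sum_{n\ge1}z^{n-1}\varphi\bigl(Z_n(\xi,\eta)\bigr)t^n.
\]
By \eqref{eq:exp}, applying $\varphi^{\otimes r}$ to the component of degree $r$ of $\sum_{k+\ell=n}\xi^k\star_z\eta^\ell/(k!\,\ell!)$ gives $[t^n]F^r/r!$. Here $[t^n]$ denotes the coefficient of $t^n$. Since $|\varphi^{\otimes r}|\le p^r$, we get
\begin{equation}\label{eq:order}
  \sum_rr!^{R-1}\bigl|[t^n]F^r\bigr|\le A\sum_{k+\ell=n}(k!\,\ell!)^{R'-1}\le A\,2^nn!^{R'-1}.
\end{equation}
The term $r=1$ shows that $F$ is entire. Since $R\ge0$, the whole sum shows that $e^F$ has finite order. By Hadamard's factorization theorem, $F$ is a polynomial.

Suppose that $F$ has degree $d\ge1$ and leading coefficient $\gamma$. Taking $n=dr$ in \eqref{eq:order} and using $(dr)!\ge r!^d$, we obtain
\[
  r!^{R-1}|\gamma|^r\le A\,2^{dr}r!^{\,d(R'-1)}\qquad\text{for all }r.
\]
This forces $d(1-R')\le1-R$, that is, $d\le N$. The Hahn-Banach theorem now gives (ii).
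\end{proof}

\begin{theorem}[Below $R=1$]\label{thm:nil}
Let $z\ne0$.
\begin{enumerate}
\item For $0\le R<1$, the product $\star_z$ is continuous on $\Sym_R(\g)$ if and only if $\g$ is abelian.
\item It is continuous on $\Sym_{1^-}(\g)$ if and only if every $p$ admits an $N$ with $p(Z_n(\xi,\eta))=0$ for all $n>N$ and all $\xi,\eta$.
\item If $\g$ has a continuous norm, then $\star_z$ is continuous on $\Sym_{1^-}(\g)$ if and only if $\g$ is nilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take $R'=R$ in Proposition~\ref{prop:exponent}, so that $N=1$, and recall that $Z_2=\frac12[X,Y]$. Part (ii) follows from the same proposition, where we take $R'=1-(1-R)/N$ for sufficiency.

For (iii), nilpotency implies the condition in (ii). Conversely, if this condition holds for a norm, then $Z_{n,1}$ vanishes on $\g$ for some even $n$. So $\ad_\xi^n=0$ for all $\xi$. By Zel'manov's theorem \cite{Ze}, a Lie algebra over a field of characteristic zero with this property is nilpotent.
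\end{proof}

\subsection{Banach-Lie Algebras}

Let $\g$ be a Banach-Lie algebra. In \cite[Sect.~6.4]{St}, a topology whose completion contains the exponentials is constructed under the assumption that all products $\ad_{\xi_1}\cdots\ad_{\xi_n}$ with $\|\xi_i\|\le1$ decay uniformly faster than exponentially. We show that it is necessary and sufficient to assume this for powers.

For every sequence $\alpha_n\ge0$ with $\alpha_n^{1/n}\to0$, put $p_\alpha=\sum_nn!\,\alpha_n\|\cdot\|^{\otimes n}$. We will use Wojty\'nski's theorem \cite{Wo}: if all operators $\ad_\xi$ of a Banach-Lie algebra are quasi-nilpotent, then $\sum_nZ_n(\xi,\eta)$ converges for all $\xi,\eta$.

\begin{theorem}[Exponentials]
For $z\ne0$ the following are equivalent.
\begin{enumerate}
\item $\sup_{\|\xi\|\le1}\|\ad_\xi^n\|^{1/n}\to0$ as $n\to\infty$.
\item $\star_z$ is continuous in the topology given by all $p_\alpha$.
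\item There is a locally convex topology on $\Sym(\g)$ in which $\star_z$ and $\pi_1$ are continuous, and in which $\sum_nQ(\xi^n)/n!$ is bounded on bounded subsets of $\g$ for every continuous seminorm $Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Then Wojty\'nski's theorem applies to the Banach-Lie algebra $\ell^\infty(\g)$. Let $\mu_n$ and $\mu_{a,b}$ be the suprema of $\|Z_n(\xi,\eta)\|$ and $\|Z_{a,b}(\xi,\eta)\|$ over $\|\xi\|,\|\eta\|\le1$. Choose $\xi_n,\eta_n$ in the unit ball with $\|Z_n(\xi_n,\eta_n)\|\ge\mu_n/2$. The BCH series converges at all multiples of the pair $((\xi_n)_n,(\eta_n)_n)$, so $\mu_n^{1/n}\to0$.

By Bernstein's growth lemma, a polynomial of degree at most $n$ which is bounded by $1$ on $[-1,1]$ has coefficients of modulus at most $(1+\sqrt2)^n$. Applied to $t\mapsto Z_n(t\xi,\eta)$, this gives $\mu_{a,b}\le(1+\sqrt2)^{a+b}\mu_{a+b}$. Hence $F(t)=\sum|z|^{a+b-1}\mu_{a,b}t^{a+b}$ is entire. For a given $\alpha$, so is $\sum_r\alpha_rF(t)^r=\sum_n\gamma_nt^n$.

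By \eqref{eq:basic}, we have $p_\alpha(\xi^k\star_z\eta^\ell)\le k!\,\ell!\,\gamma_{k+\ell}$ on the unit ball. Put $\beta_0=\max(1,\gamma_0)$ and $\beta_k=\beta_0\sup_{n\ge k}\gamma_n^{k/n}$ for $k\ge1$. Then $\gamma_{k+\ell}\le\beta_k\beta_\ell$ and $\beta_k^{1/k}\to0$. Lemma~\ref{lem:pol} gives $p_\alpha(x\star_zy)\le p_{\alpha'}(x)p_{\alpha'}(y)$ with $\alpha'_k=e^k\beta_k$. This is (ii).

The topology in (ii) has the properties in (iii).

Assume (iii), and choose $Q$ with $\|\pi_1(x\star_zy)\|\le Q(x)Q(y)$. For each $\varrho>0$ there is an $A_\varrho$ with $Q(\xi^n)\le A_\varrho\,n!\,\varrho^{-n}$ for $\|\xi\|\le1$. By \eqref{eq:pi1} and Proposition~\ref{prop:facts}(ii),
\[
  \|\ad_\xi^n\|\le A_1A_\varrho\Bigl(\frac{2\pi}{\varrho|z|}\Bigr)^n
  \qquad\text{for even }n\text{ and }\|\xi\|\le1.
\]
Since $\varrho$ is arbitrary and the bracket is bounded, (i) follows.
\end{proof}

\section{The Hopf Algebra Structure}

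We conclude by checking that the further conclusions of \cite{St,ESW} hold in the whole range of Theorem~\ref{thm:main}.

\begin{theorem}[Entire deformation]
Let $R\ge1$, and let $\g$ satisfy $(\mathrm{BCH}_R)$.
\begin{enumerate}
\item For all $x,y$ in the completion $\widehat\Sym_R(\g)$ and all $z\in\K$, the series $\sum_nz^nC_n(x,y)$ converges absolutely to $x\star_zy$, locally uniformly in $z$.
\item With $\star_z$ and the undeformed coproduct, counit and antipode, $\widehat\Sym_R(\g)$ is a locally convex Hopf algebra.
\item Continuous homomorphisms between Lie algebras satisfying $(\mathrm{BCH}_R)$ induce continuous homomorphisms of these Hopf algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:main}, each $C_n$ is continuous and extends to the completion. The estimate passes to the limit for every partial sum, so it holds on the completion. Therefore the series defines a continuous bilinear map, which agrees with $\star_z$ on a dense subspace. This gives (i).

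The coproduct $\Delta$ and the antipode do not involve the bracket. The antipode is $(-1)^n$ in degree $n$, the counit is the projection onto degree zero, and $(p_R\otimes p_R)(\Delta x)\le(2p)_R(x)$. The proofs in \cite[Chap.~7]{St} make no use of the AE condition. So all structure maps extend to the completion, and the Hopf identities extend by density. This gives (ii).

For a continuous homomorphism $\phi$, the map $\Sym(\phi)$ intertwines the star products by \eqref{eq:formula}, and it intertwines the undeformed structure maps. It satisfies $p_R(\Sym(\phi)x)\le(p\circ\phi)_R(x)$. This gives (iii).
\end{proof}

\end{document}
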